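\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\bS}{{\bf S}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Cauchy--Szeg\H o commutators on arbitrary domains]
{Schatten classes and commutators of the Cauchy--Szeg\H o projection on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

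\begin{abstract}
Let $\bS$ be the Cauchy--Szeg\H o projection of any bounded $C^2$ domain in $\C^n$, and let $2<p<\infty$. We prove that the Besov integral $\iint|b(x)-b(y)|^p|S(x,y)|^2$ dominates $\|[b,\bS]\|_{S^p}^p$ for every symbol $b$ and is equivalent to it for pluriharmonic symbols, with constants depending only on $p$. For $C^2$ symbols the two quantities are finite simultaneously in an explicit range of $p$. No pseudoconvexity, finite type condition or kernel estimate is assumed, and the weak Schatten classes are included. The proof lifts the projection to a holomorphic curve in a Grassmannian. It applies to every subnormal operator, and gives Peller's theorem in that generality for $1<p<\infty$.
\end{abstract}

\maketitle

\section{\bf Introduction: background and main results}

The Cauchy--Szeg\H o kernel of a domain can be estimated sharply only when the boundary has special geometry. The study of the commutator $[b,\bS]$ has therefore followed the kernel from one class of domains to the next. Peller \cite{Pe} proved on the disc that $[b,\bS]$ belongs to the Schatten class $S^p$ exactly when $b$ belongs to a Besov space. Feldman and Rochberg \cite{FR} treated the ball and the Heisenberg group; see also \cite{FLL,FX}. Chang, Li, Ottazzi and Wu \cite{CLOW} reached the Levi-degenerate hypersurfaces $\partial\Omega_k=\{\operatorname{Im}w=|z|^{2k}/2k\}\subset\C^2$, where for $p>4$ the criterion is
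\[
\iint\frac{|b(x)-b(y)|^p}{d(x,y)^2}\,dx\,dy<\infty
\]
for a quasi-metric $d$ adapted to the Levi form. Hyt\"onen \cite{Hy} then covered non-degenerate Calder\'on--Zygmund operators on all spaces of homogeneous type. This includes domains of finite type in $\C^2$ and convex domains of finite type, by the kernel estimates of \cite{NRSW,MS}. For a general domain of finite type in $\C^3$ no such description of $\bS$ is available.

On $\partial\Omega_k$ one has $|S(x,y)|\approx1/d(x,y)$. The criterion of \cite{CLOW} can thus be written with the weight $|S(x,y)|^2$, and in this form it makes sense on every domain. We show that a large part of the theory survives in this generality.

Let $(X,\mu)$ be a $\sigma$-finite measure space, $T$ a bounded operator on $L^2(\mu)$, and $b:X\to\C$ a measurable function. If $T$ has a kernel off the diagonal, we put
\begin{equation}\label{M}
\cM_b(s;T)=\iint_{|b(x)-b(y)|>s}|T(x,y)|^2\,d\mu(x)\,d\mu(y).
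\end{equation}
In general, $\cM_b(s;T)$ is the supremum of $\sum_i\|1_{E_i}T1_{F_i}\|_{S^2}^2$ over finite families of disjoint measurable rectangles $E_i\times F_i$ in $\{|b(x)-b(y)|>s\}$. This agrees with \eqref{M} when there is a kernel.

Let $\cN(s;T)$ be the number of singular values of $T$ larger than $s$, that is, the rank of $1_{(s,\infty)}(|T|)$. For an unbounded commutator we set it equal to $\infty$. For a nonincreasing function $F$ on $(0,\infty)$ write
\[
|F|_{p,q}=\big\|\big(2^kF(2^k)^{1/p}\big)_{k\in\mathbb Z}\big\|_{\ell^q}.
\]
Then $|\cN(\cdot\,;T)|_{p,q}$ is equivalent to the Schatten--Lorentz norm $\|T\|_{S^{p,q}}$. The \emph{Besov norm} attached to a projection $P$ is $\|b\|_{B_{p,q}}=|\cM_b(\cdot\,;P)|_{p,q}$. We write $B_p=B_{p,p}$, so that
\[
\|b\|_{B_p}^p\approx\iint|b(x)-b(y)|^p\,|P(x,y)|^2\,d\mu(x)\,d\mu(y).
\]

Now let $\Omega\subset\C^n$ be a bounded domain with $C^2$ boundary and surface measure $\sigma$. Let $\bS$ be the orthogonal projection of $L^2(\partial\Omega,\sigma)$ onto the Hardy space $H^2(\Omega)$, and let $S_z$, $z\in\Omega$, be the reproducing kernels. Put
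\[
p_\Omega=\inf\{p>2:\ [z_j,\bS]\in S^p\text{ for }j=1,\dots,n\}.
\]
Our first result concerns the Besov norm attached to $\bS$.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded domain with $C^2$ boundary, and let $2<p<\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item For every measurable function $b$ on $\partial\Omega$,
\[
\|[b,\bS]\|_{S^{p,q}}\le C\|b\|_{B_{p,q}}.
\]
\item Let $b=f+\bar g$, where $f,g\in H^2(\Omega)$ and $fS_z,gS_z\in L^2$ for all $z\in\Omega$. Then $[b,\bS]\in S^{p,q}$ if and only if $b\in B_{p,q}$, and
\[
C^{-1}\|b\|_{B_{p,q}}\le\|[b,\bS]\|_{S^{p,q}}\le C\|b\|_{B_{p,q}}.
\]
\item Let $b\in C^2(\C^n)$ and $p>(p_\Omega+1)/2$. Then $[b,\bS]\in S^{p,q}$ if and only if $b\in B_{p,q}$.
\end{enumerate}
The constant $C$ depends only on $p$ and $q$, and not on $\Omega$ or $n$.
\end{theorem}

The condition on $fS_z$ and $gS_z$ is the usual one needed to define Hankel operators on the reproducing kernels. It is automatic if $f$ and $g$ are bounded, or if each $S_z$ is bounded. By (1) and (2), every Lipschitz symbol has its commutator in $S^p$ when $p>p_\Omega$, so the content of (3) lies in the range $p\le p_\Omega$.

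Theorem \ref{main} comes from a comparison of the two counting functions which holds on any measure space. Let $P$ be an orthogonal projection on $L^2(\mu)$ with range $\cH$. We call $b$ \emph{analytic} for $P$ if $bu\in\cH$ whenever $u\in\cH$ and $bu\in L^2$. For unbounded symbols and $p\le2$ we also use a domain condition:
\begin{equation}\label{D}\tag{D}
\text{the functions $u$ with }\ \sup_{\zeta\in\C}\big\|bP\big(e^{i\re(\bar\zeta b)}u\big)\big\|_{L^2}<\infty\ \text{ are dense in }L^2.
\end{equation}
It holds whenever $b$ or $[b,P]$ is bounded. Finally, for $1<\alpha<\beta<\infty$ we set
\[
w(t)=\max(t^{-\alpha},t^{-\beta}),\qquad F^*(s)=\sup_{t>0}\frac{F(t)}{w(t/s)}.
\]
We call $F^*$ the \emph{envelope} of $F$.

\begin{theorem}\label{general}
Let $\cN(s)=\cN(s;[b,P])$ and $\cM(s)=\cM_b(s;P)$. The following hold for all $s>0$, with $C$ depending only on $\alpha$ and $\beta$.
\begin{enumerate}
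\item If $\alpha>2$, then $\cN^*(s)\le C\cM^*(s)$. Here $b$ is arbitrary, and $P$ may be replaced by any contraction on $L^2(\mu)$.
\item If $b$ is analytic for $P$, then $\cM^*(s)\le C\cN^*(s)$.
\item If $b$ is analytic for $P$ and satisfies \eqref{D}, then $\cN^*(s)\le C\cM^*(s)$.
\end{enumerate}
In particular, for an analytic symbol satisfying \eqref{D},
\begin{equation}\label{equiv}
\|[b,P]\|_{S^{p,q}}\approx\|b\|_{B_{p,q}},\qquad 1<p<\infty,\quad 0<q\le\infty,
\end{equation}
with constants depending only on $p$ and $q$.
\end{theorem}

The range $p>1$ is sharp already on the disc. We record three consequences.

\begin{corollary}\label{cor}
Let $1<p<\infty$.
\begin{enumerate}
\item Let $\Omega$ be a bounded $C^2$ domain and let $M_j$ be multiplication by $z_j$ on $H^2(\Omega)$. All the commutators $[M_i^*,M_j]$ lie in $S^{p/2}$ if and only if all the $z_j$ lie in $B_p$, that is,
\[
\iint|x-y|^p|S(x,y)|^2\,d\sigma(x)\,d\sigma(y)<\infty.
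\]
\item Let $V$ be a bounded subnormal operator on a separable Hilbert space $\cH$. Realize a normal extension as multiplication by $b$ on $L^2(\mu)\supset\cH$. Then $\operatorname{tr}[V^*,V]^{p/2}\approx\|b\|_{B_p}^p$.
\item Let $\Omega\subset\C^n$ be any domain, let $d\mu=\omega\,dv$ with $\omega$ positive and continuous, and let $K$ be the reproducing kernel of the Bergman space $A^2(\Omega,\mu)$. If $g$ is holomorphic and $gK_z\in L^2(\mu)$ for all $z$, then the Hankel operator $H_{\bar g}$ satisfies
\[
\|H_{\bar g}\|_{S^p}^p\approx\iint|g(x)-g(y)|^p|K(x,y)|^2\,d\mu(x)\,d\mu(y).
\]
\end{enumerate}
The implied constants depend only on $p$.
\end{corollary}

The closest earlier result is due to Janson, Upmeier and Wallst\'en \cite{JUW}. They found that for $p=2,4,6$ the $p$-th power of the Schatten norm of a Hankel operator with anti-holomorphic symbol is an exact multiple of such a double integral, and that on the disc no other exponent has this property. Xia \cite{Xi} studied the identity on the ball. For these three exponents the idea of \eqref{equiv} is theirs.

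For general $p$, the criteria known to us rest on estimates for a particular kernel. This is so for the disc and the ball \cite{AFP,AFJP}, for classes of finite type domains \cite{BL,KLR}, and for Bergman and Fock spaces with regular weights \cite{GP,SY,BEMN}. Likewise, the upper bounds for general symbols in \cite{JW,RS,CLOW,Hy} use at least a size estimate for the kernel. Theorem \ref{general}(1) needs only $L^2$ boundedness, and it contains the sufficiency in \cite[Theorem 1.3]{CLOW}.

We do not prove necessity for every measurable symbol. On general $C^2$ domains it is false, as Example \ref{shell} shows. On $\partial\Omega_k$ it is proved in \cite{CLOW}, and on general pseudoconvex domains of finite type we leave it open.

Our method is to conjugate $P$ by the unitaries $e^{i\re(\bar\zeta b)}$, $\zeta\in\C$. The commutator becomes the gradient of the resulting map, and $\cM_b$ becomes the distribution of its Fourier energy. Part (1) of Theorem \ref{general} is then an inequality of Gagliardo--Nirenberg type. If $b$ is analytic, the map is a holomorphic curve of projections, and its high frequencies are quadratic in the map itself. Iterating this fact gives (2) and (3).

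The spectral calculus is Arveson's \cite{Ar}. Sobolev and Besov inequalities for operators, with commutators as derivatives, are developed for instance by Lafleche \cite{La}. The quadratic identity is modelled on the compensation phenomena of \cite{We,CLMS}, and the splitting of products is that of Bony \cite{Bo}.

\section{\bf Preliminaries on Schatten classes and Schur multipliers}

We write $\|\cdot\|_r$ for the $S^r$ norm and $\|\cdot\|$ for the operator norm.

\subsection{Envelopes}
We have $F\le F^*$. Since $w(tt')\le w(t)w(t')$, we also have $F^{**}=F^*$. If $\alpha<p<\beta$, there is $\varepsilon>0$ such that
\[
2^kF^*(2^k)^{1/p}\le C\sup_j2^{-\varepsilon|j-k|}\,2^jF(2^j)^{1/p}.
\]
Consequently
\begin{equation}\label{lorentz}
|F^*|_{p,q}\approx|F|_{p,q},\qquad\alpha<p<\beta,\quad0<q\le\infty.
\end{equation}

For $r\ge1$ we write $T\in\Sigma_r(A)$ if $T=T'+T''$ with $\|T'\|_r^r\le A$ and $\|T''\|_1\le A$.

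\begin{lemma}\label{sigma}
The following hold with $C$ independent of $A$.
\begin{enumerate}
\item[(i)] If $\cN(t;T)\le Aw(t)$ for all $t$ and $r>\beta$, then $T\in\Sigma_r(CA)$. If $T\in\Sigma_r(A)$, then $\cN(1;T)\le CA$.
\item[(ii)] If $T\in\Sigma_r(A)$ and $\|T\|\le C_0$, then $\|T\|_r^r\le CA$.
\item[(iii)] Let $T\in\Sigma_{r_0}(A)$, $\|G\|_r^r\le A$ and $\|G\|\le C_0$. If $1/r'=1/r+1/r_0\le1$, then $TG$ and $GT$ lie in $\Sigma_{r'}(CA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the Schmidt series of $T$ at the singular value $1$ and use $\alpha>1$ and $r>\beta$. The second statement follows from $\cN(1;T)\le\cN(\frac12;T')+\cN(\frac12;T'')$. For (ii), use $s_{2j-1}(T)\le s_j(T')+\min(C_0,s_j(T''))$. Part (iii) is H\"older's inequality.
\end{proof}

\subsection{Multipliers attached to a symbol}
Let $\cD=\{u\in L^2:bu\in L^2\}$. Let $\cD_0\subset\cD$ be the core consisting of the functions supported where $b$ is bounded. We say that $[b,T]$ is bounded if the form
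\[
(u,v)\mapsto\langle Tu,\bar bv\rangle-\langle T(bu),v\rangle,\qquad u,v\in\cD,
\]
is bounded. In that case $T\cD\subset\cD$ and $bTu=T(bu)+[b,T]u$ for $u\in\cD$. We write $\delta T=[\bar b,T]$. For a projection, $\delta P=-[b,P]^*$, so $\delta P$ and $[b,P]$ have the same singular values.

Let $U_\zeta$ be multiplication by $e^{i\re(\bar\zeta b)}$. Let $\cF$ be the algebra of smooth functions of the form $\varphi(\xi)=\int e^{i\re(\bar\zeta\xi)}\,d\nu(\zeta)$, where $\nu$ is a finite complex measure on $\C$. The norm $\|\varphi\|_\cF=\|\nu\|$ is invariant under dilations. Define
\[
\cT_\varphi T=\int U_\zeta TU_\zeta^*\,d\nu(\zeta).
\]
On kernels, $\cT_\varphi$ is multiplication by $\varphi(b(x)-b(y))$. From the definition,
\begin{equation}\label{Tnorm}
\|\cT_\varphi T\|_r\le\|\varphi\|_\cF\|T\|_r\quad(1\le r\le\infty),\qquad\cT_\varphi\cT_\psi=\cT_{\varphi\psi}.
\end{equation}
Moreover, $\cT_\varphi$ commutes with left and right multiplication by bounded functions, and it preserves the strong convergence of bounded sequences. It commutes with taking adjoints if $\varphi$ is real and even.

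We say that $T$ has \emph{spectrum in} a compact set $\Gamma\subset\C$ if $1_{\{b\in K\}}T1_{\{b\in K'\}}=0$ for all compact $K,K'$ such that $K-K'$ misses $\Gamma$. The following facts are standard \cite{Ar}.

\begin{lemma}\label{calculus}
Let $T$ and $T'$ be bounded.
\begin{enumerate}
\item[(i)] If $\varphi,\bar\xi\varphi\in\cF$, then $\delta\cT_\varphi T=\cT_{\bar\xi\varphi}T$. If $\delta T$ is bounded, this also equals $\cT_\varphi\delta T$.
\item[(ii)] If $\varphi\in C_c^\infty$, then $\cT_\varphi T$ has spectrum in $\operatorname{supp}\varphi$. If $T$ has spectrum in $\Gamma$ and $\varphi\in\cF$ vanishes near $\Gamma$, then $\cT_\varphi T=0$.
\item[(iii)] If $T$ and $T'$ have spectra in $\Gamma$ and $\Gamma'$, then $TT'$ has spectrum in $\Gamma+\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v\in\cD_0$, the kernel theorem gives a compactly supported distribution $\Lambda_T$ on $\C^2$ with $\Lambda_T(f\otimes g)=\langle f(b)Tg(b)u,v\rangle$. In particular $\Lambda_T(1)=\langle Tu,v\rangle$. The form $\delta T$ corresponds to $(\bar z-\bar z')\Lambda_T$, and
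\[
\Lambda_{\cT_\varphi T}=\varphi(z-z')\Lambda_T.
\]
This is clear when $\nu$ decays rapidly, and follows in general by using $e^{-\varepsilon|\zeta|^2}\nu$ and letting $\varepsilon\to0$. The operator $T$ has spectrum in $\Gamma$ exactly when all these distributions are supported in $\{z-z'\in\Gamma\}$. This proves (i) and (ii).

Having spectrum in $\Gamma$ also means that $T$ maps $L^2(\{b\in K\})$ into $L^2(\{b\in K+\Gamma\})$ for every compact $K$. This proves (iii).
\end{proof}

\subsection{Dyadic decomposition of an operator}
Fix a real radial function $\chi\in C_c^\infty(\{|\xi|<2\})$ which equals $1$ near $\{|\xi|\le1\}$, and put $\chi_\lambda(\xi)=\chi(\xi/\lambda)$. For a contraction $T$ and $\lambda>0$ define
\[
L_\lambda=\cT_{\chi_\lambda}T,\qquad G_\lambda=T-L_\lambda,\qquad D_\lambda=L_\lambda-L_{\lambda/2}.
\]
These operators are bounded by an absolute constant, and $L_\lambda\to T$ strongly as $\lambda\to\infty$. The operator $L_\lambda$ has spectrum in $\{|\xi|\le2\lambda\}$, and $D_\lambda$ has spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$. The same holds for $\delta L_\lambda$ and $\delta D_\lambda$. Lemma \ref{calculus} and \eqref{Tnorm} give
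\begin{equation}\label{bernstein}
\|\delta L_\lambda\|\le C\lambda,\qquad\|\delta D_\lambda\|_r\le C\lambda\|D_\lambda\|_r.
\end{equation}
Since $(1-\chi_\lambda)/\bar\xi=\sum_{j\ge1}(\chi_{2^j\lambda}-\chi_{2^{j-1}\lambda})/\bar\xi$, we also have
\begin{equation}\label{inverse}
\|(1-\chi_\lambda)/\bar\xi\|_\cF\le C/\lambda.
\end{equation}

\begin{lemma}\label{energy}
We have $\cM_b(2\lambda;T)\le\|G_\lambda\|_2^2\le C\cM_b(\lambda/2;T)$.
\end{lemma}

\begin{proof}
If $E\times F\subset\{|b(x)-b(y)|>2\lambda\}$, then $1_EL_\lambda1_F=0$, and so $1_ET1_F=1_EG_\lambda1_F$. Blocks on disjoint rectangles are orthogonal in $S^2$. This gives the first inequality.

For the second, divide $\C$ into squares $R_i$ of side $\lambda/10$ and put $E_i=b^{-1}(R_i)$. Let $T'$ be the sum of the blocks $1_{E_i}T1_{E_j}$ with $\operatorname{dist}(R_i,R_j)>\lambda/2$. Then $\|T'\|_2^2\le\cM_b(\lambda/2;T)$, and $T-T'$ has spectrum in $\{|\xi|\le\lambda\}$. Hence $G_\lambda=\cT_{1-\chi_\lambda}T'$.
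\end{proof}

\section{\bf Lifting the projection to a holomorphic curve}

In this section $T=P$ is an orthogonal projection and $b$ is analytic for $P$. The operators $L_\lambda$, $G_\lambda$, $D_\lambda$ are then self-adjoint. We write
\[
Y=\delta P,\qquad Y_\kappa=\delta L_\kappa.
\]
When $b$ is bounded, $Y=(I-P)\bar bP$ is the Hankel operator with symbol $\bar b$, and $PY=0$. For the map $P(\zeta)=U_\zeta PU_\zeta^*$ this reads $(\partial_{\bar\zeta}P(\zeta))P(\zeta)=0$, which is the Cauchy--Riemann equation for a curve in the Grassmannian. The next lemma is the only place where we use it to obtain an estimate.

\begin{lemma}\label{identity}
Let $b$ be analytic and satisfy \eqref{D}. Put $L=L_\lambda$ and $G=G_\lambda$. Let $\varphi\in\cF$ be real and even, vanish near $\{|\xi|\le4\lambda\}$, and satisfy $\psi=\varphi/\bar\xi\in\cF$. Then
\begin{equation}\label{id1}
\cT_\varphi P=R+R^*+\cT_\varphi(G^2),
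\end{equation}
where
\begin{equation}\label{id2}
R=\lim_{\kappa\to\infty}\cT_\psi\big((\delta L)G-GY_\kappa\big).
\end{equation}
The limit is that of the matrix elements $\langle\,\cdot\,v,u\rangle$, with $v\in\cD$ and $u$ as in \eqref{D}. If $Y$ is bounded, then $R=\cT_\psi((\delta L)G-GY)$.
\end{lemma}

\begin{proof}
Expanding $G^2=(P-L)^2$ and using $P^2=P$, we get
\[
P=LP+PL-L^2+G^2.
\]
The operator $L^2$ has spectrum in $\{|\xi|\le4\lambda\}$, so $\cT_\varphi(L^2)=0$. This gives \eqref{id1} with $R=\cT_\varphi(LP)$.

Both $L$ and $L_\kappa$ preserve $\cD_0$, so the Leibniz rule applies to their product. Writing $LY_\kappa=PY_\kappa-GY_\kappa$, we obtain
\[
\cT_\varphi(LL_\kappa)=\cT_\psi\delta(LL_\kappa)=\cT_\psi\big((\delta L)L_\kappa-GY_\kappa\big)+\cT_\psi(PY_\kappa).
\]
As $\kappa\to\infty$, the left side tends strongly to $R$, and $\cT_\psi((\delta L)L_\kappa)$ tends strongly to $\cT_\psi((\delta L)P)$. The latter equals $\cT_\psi((\delta L)G)$, because $(\delta L)L$ has spectrum in $\{|\xi|\le4\lambda\}$.

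It remains to show that the last term tends to zero. Put $v'=U_\zeta^*v$ and $u'=PU_\zeta^*u$. By \eqref{D} we have $u'\in\cD$, and by analyticity $bu'\in\cH$. Therefore
\begin{align*}
\langle U_\zeta PY_\kappa U_\zeta^*v,u\rangle&=\langle L_\kappa v',bu'\rangle-\langle L_\kappa(\bar bv'),u'\rangle\\
&\longrightarrow\langle v',bu'\rangle-\langle\bar bv',u'\rangle=0.
\end{align*}
These quantities are bounded uniformly in $\zeta$ and $\kappa$, again by \eqref{D}. Dominated convergence gives \eqref{id2}. If $Y$ is bounded, then $Y_\kappa=\cT_{\chi_\kappa}Y\to Y$ strongly and boundedly, which proves the last statement.
\end{proof}

\section{\bf Schatten class estimates: Proof of Theorem \ref{general}}

Fix an integer $J$ with $2J>\beta$. Constants in this section depend only on $\alpha$, $\beta$ and $J$. Since $F^{**}=F^*$, it suffices to prove $\cN(s)\le C\cM^*(s)$ in parts (1) and (3), and $\cM(s)\le C\cN^*(s)$ in part (2). Replacing $b$ by $b/s$, we may take $s=1$. The equivalence \eqref{equiv} will then follow from \eqref{lorentz}.

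\subsection{Schatten class estimate: Sufficiency for arbitrary symbols}\label{suff1}
Let $T$ be a contraction. Suppose that $A=\cM_b^*(1;T)$ is finite, and put $A(\lambda)=Aw(\lambda)$. Then $\cM_b(\lambda;T)\le A(\lambda)$, and
\begin{equation}\label{growth}
A(2^j\lambda)\le2^{-j\alpha}A(\lambda),\qquad A(2^{-j}\lambda)\le2^{j\beta}A(\lambda)\qquad(j\ge0).
\end{equation}
By Lemma \ref{energy} and the uniform bound for the operator norms,
\begin{equation}\label{start}
\|G_\lambda\|_r^r+\|D_\lambda\|_r^r\le CA(\lambda),\qquad2\le r\le2J.
\end{equation}
By \eqref{bernstein}, $\delta L_\lambda=\sum_{j\ge0}\delta D_{2^{-j}\lambda}$ in operator norm. Since $2J>\beta$, it follows that
\begin{equation}\label{low}
\|\delta L_\lambda\|_{2J}\le C\sum_{j\ge0}2^{-j}\lambda\,A(2^{-j}\lambda)^{1/2J}\le C\lambda A(\lambda)^{1/2J}.
\end{equation}
Moreover, as forms on $\cD$,
\begin{equation}\label{series}
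\delta T=\delta L_1+\sum_{j\ge1}\delta D_{2^j}.
\end{equation}
So far we have used only $\alpha>1$. If $\alpha>2$, then
\[
\sum_{j\ge1}\|\delta D_{2^j}\|_2\le CA^{1/2}\sum_{j\ge1}2^{j(1-\alpha/2)}\le CA^{1/2}.
\]
Together with \eqref{low}, this shows that $\delta T$ is bounded and that $\cN(1;\delta T)\le CA$. Since $\cM_{\bar b}=\cM_b$, the same bound holds for $[b,T]$. This proves part (1). \qed

\subsection{Schatten class estimate: Necessity}
We prove a localized statement, which will be used again in Section \ref{smooth}. For $e=1_E$ we write $e^\perp=1-e$.

\begin{proposition}\label{local}
Let $b$ be analytic for $P$, with $Y=\delta P$ bounded. Let $e_1\ge e_2\ge\dots\ge e_J$ be indicator functions. Suppose that $e_1Ye_1\in\Sigma_{2J}(A)$, and that for $1\le k<J$,
\begin{equation}\label{tails}
\|e_{k+1}Pe_k^\perp\|_2\Big(\|e_{k+1}Pe_k^\perp\|_2+\|e_{k+1}Ye_k^\perp\|_2+\|e_k^\perp Ye_{k+1}\|_2\Big)\le A.
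\end{equation}
Then $\cM_b(1;e_JPe_J)\le CA$.
\end{proposition}

\begin{proof}
Put $\lambda_k=4^{k-1-J}$ and $r_k=2J/k$. We show by induction that
\begin{equation}\label{ind}
\|e_kG_{\lambda_k}e_k\|_{r_k}^{r_k}\le CA,\qquad k=1,\dots,J.
\end{equation}
For $k=J$ this is a Hilbert--Schmidt bound, and Lemma \ref{energy} applied to $e_JPe_J$ then finishes the proof.

For $4^{-J}\le\lambda\le1$, each of the operators $G_\lambda$, $\delta L_\lambda$, $Y$ has the form $\cT_\varphi Y$ with $\|\varphi\|_\cF\le C$. This follows from Lemma \ref{calculus}(i) and \eqref{inverse}. Hence
\begin{equation}\label{three}
e_kG_\lambda e_k,\quad e_k(\delta L_\lambda)e_k,\quad e_kYe_k\ \in\ \Sigma_{2J}(CA).
\end{equation}
With Lemma \ref{sigma}(ii), this gives \eqref{ind} for $k=1$.

Assume \eqref{ind} for some $k<J$, and write $\lambda=\lambda_k$, $e=e_k$, $e'=e_{k+1}$. We apply Lemma \ref{identity} with $\varphi=1-\chi_{4\lambda}$. It expresses $e'G_{4\lambda}e'$ through multipliers of norm at most $C$, applied to the three operators
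\[
e'(\delta L)Ge',\qquad e'GYe',\qquad e'G^2e',
\]
and through adjoints of such terms. In each product we insert $e+e^\perp$ between the two factors.

The terms containing $e$ are compressions of a product of $eGe$ with one of the operators in \eqref{three}. By the induction hypothesis and Lemma \ref{sigma}(iii), they lie in $\Sigma_{r_{k+1}}(CA)$.

The terms containing $e^\perp$ are products of two Hilbert--Schmidt operators. Since $G=\cT_{1-\chi_\lambda}P$ and $\delta L=\cT_{\chi_\lambda}Y$, we have
\[
\|e'Ge^\perp\|_2=\|e^\perp Ge'\|_2\le C\|e'Pe^\perp\|_2,\qquad\|e'(\delta L)e^\perp\|_2\le C\|e'Ye^\perp\|_2.
\]
By \eqref{tails}, these terms have trace norm at most $CA$.

Thus $e'G_{4\lambda}e'\in\Sigma_{r_{k+1}}(CA)$. Its operator norm is at most $C$, so Lemma \ref{sigma}(ii) gives \eqref{ind} for $k+1$.
\end{proof}

To prove part (2), suppose that $A=\cN^*(1)$ is finite. Then $Y$ is bounded, and $Y\in\Sigma_{2J}(CA)$ by Lemma \ref{sigma}(i). Proposition \ref{local} with all $e_k=1$ gives $\cM(1)\le CA$. \qed

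\subsection{Schatten class estimate: Sufficiency for analytic symbols}
We keep the notation of Section \ref{suff1} with $T=P$, and we now assume only $\alpha>1$. The series in \eqref{series} need not converge in $S^2$. We show instead that it converges in $S^1$.

\begin{proposition}\label{trace}
Let $b$ be analytic and satisfy \eqref{D}. Then $\|G_\lambda\|_1\le CA(\lambda)$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
Define $r_k$ by $1/r_k=1/2+k/2J$, so that $r_0=2$ and $r_J=1$. We show by induction on $k$ that
\begin{equation}\label{ind2}
\|G_\lambda\|_{r_k}^{r_k}\le CA(\lambda)\quad\text{for all }\lambda>0.
\end{equation}
The case $k=0$ is \eqref{start}. Assume \eqref{ind2} for some $k<J$. Apply Lemma \ref{identity} with $\varphi=\chi_{8\lambda}-\chi_{4\lambda}$. Then $\cT_\varphi P=D_{8\lambda}$, the function $\psi$ is supported in $\{|\xi|<16\lambda\}$, and $\|\psi\|_\cF\le C/\lambda$.

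For $\kappa=2^m\lambda$ with $m\ge7$ we have $Y_\kappa=Y_{64\lambda}+\sum_{j=7}^m\delta D_{2^j\lambda}$. Let $\tau=2^j\lambda$ with $j\ge7$, and write
\[
G=G_{\tau/8}+(L_{\tau/8}-L_\lambda).
\]
The operator in parentheses has spectrum in $\{|\xi|\le\tau/4\}$. Its product with $\delta D_\tau$ therefore has spectrum in an annulus with inner radius $\tau/4\ge32\lambda$, and is annihilated by $\cT_\psi$. Hence $\cT_\psi(G\,\delta D_\tau)=\cT_\psi(G_{\tau/8}\,\delta D_\tau)$.

By \eqref{bernstein}, \eqref{start}, \eqref{growth} and $\alpha>1$,
\[
\sum_{j\ge7}\|G_{2^{j-3}\lambda}\,\delta D_{2^j\lambda}\|_1\le C\sum_{j\ge7}2^j\lambda\,A(2^j\lambda)\le C\lambda A(\lambda).
\]
So the limit in \eqref{id2} exists in norm, and
\[
R=\cT_\psi\big((\delta L)G-GY_{64\lambda}\big)+R',\qquad\|R'\|_1\le CA(\lambda).
\]
By \eqref{low}, \eqref{start}, the induction hypothesis and H\"older's inequality,
\[
\lambda^{-1}\|(\delta L)G-GY_{64\lambda}\|_{r_{k+1}}+\|G^2\|_{r_{k+1}}\le CA(\lambda)^{1/r_{k+1}}.
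\]
Thus $D_{8\lambda}\in\Sigma_{r_{k+1}}(CA(\lambda))$, and Lemma \ref{sigma}(ii) gives $\|D_{8\lambda}\|_{r_{k+1}}^{r_{k+1}}\le CA(\lambda)$. This holds for every $\lambda$. Summing $G_\lambda=\sum_{j\ge1}D_{2^j\lambda}$ with the help of \eqref{growth}, we obtain \eqref{ind2} for $k+1$.
\end{proof}

By Proposition \ref{trace} and \eqref{bernstein},
\[
\sum_{j\ge1}\|\delta D_{2^j}\|_1\le CA\sum_{j\ge1}2^{j(1-\alpha)}\le CA.
\]
With \eqref{low} and \eqref{series}, this shows that $Y$ is bounded and lies in $\Sigma_{2J}(CA)$. Hence $\cN(1)\le CA$. This proves part (3) and completes the proof of Theorem \ref{general}. \qed

\begin{remark}
The theorem also determines the order of decay of the singular values. Let $b$ be bounded and analytic, and let $\eta(s)=s^{-p}\log^\gamma(2+1/s)$ with $p>1$. If one of $\cN$ and $\cM$ is comparable to $\eta$ near $0$, then so is the other, which we call $F$.

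Indeed, take $\alpha<p<\beta$. Then $F\le C\eta$ everywhere and $F^*\approx\eta$ near $0$. The values $t\notin[s/K,Ks]$ contribute at most $CK^{-\varepsilon}\eta(s)$ to the supremum defining $F^*(s)$. For a large fixed $K$ this forces $F(s/K)\gtrsim\eta(s)$.
\end{remark}

\section{\bf Commutator of Cauchy--Szeg\H o projection: Proof of (1) and (2) of Theorem \ref{main}}

Part (1) follows from Theorem \ref{general}(1) and \eqref{lorentz}, with $2<\alpha<p<\beta$.

For part (2) we use the following facts about Hardy spaces of bounded $C^2$ domains \cite{St}. Every function in $H^1(\Omega)$ is the Poisson integral of its boundary values, and it lies in $H^2(\Omega)$ if these are in $L^2$. Since a product of two $H^2$ functions lies in $H^1$, every $g\in H^2(\Omega)$ is analytic for $\bS$. Every holomorphic function is plainly analytic for a Bergman projection.

\begin{lemma}\label{hankel}
Let $\cH$ be $H^2(\Omega)$ or $A^2(\Omega,\mu)$, with projection $P$ and reproducing kernels $K_z$. Let $g$ be holomorphic, with $g\in H^2(\Omega)$ in the first case, and suppose that $gK_z\in L^2$ for all $z$. If $H$ is a bounded operator such that
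\[
H=HP,\qquad HK_z=(I-P)(\bar gK_z)\quad(z\in\Omega),
\]
then $[g,P]=-H^*$. Conversely, if $[g,P]$ is bounded, then $H=[\bar g,P]$ has these properties.
\end{lemma}

\begin{proof}
Pairing with the kernels shows that $P(\bar gK_z)=\overline{g(z)}K_z$. Let $v$ and $gv$ be in $L^2$. Then $H^*v\in\cH$, and
\[
(H^*v)(z)=\langle v,(\bar g-\overline{g(z)})K_z\rangle=P(gv)(z)-g(z)(Pv)(z).
\]
Hence $gPv\in\cH$ and $gPv-P(gv)=-H^*v$. For the converse, analyticity gives $P[g,P]=[g,P]$, so that $H=HP$. The formula for $HK_z$ is immediate.
\end{proof}

\begin{proof}[Proof of {\rm(2)} of Theorem \ref{main}]
The upper bound is part (1). Suppose that $[b,\bS]$ is bounded. Since $fS_z\in H^2$, the operator $H=[b,\bS]\bS$ satisfies $HS_z=(I-\bS)(\bar gS_z)$. Lemma \ref{hankel} gives $\cN(t;[g,\bS])\le\cN(t;[b,\bS])$. The same argument applied to $\bar b$ gives this bound for $f$. By Theorem \ref{general}(2),
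\[
\|f\|_{B_{p,q}}+\|g\|_{B_{p,q}}\le C\|[b,\bS]\|_{S^{p,q}}.
\]
It remains to observe that
\[
\cM_b(3s;\bS)\le\cM_f(s;\bS)+\cM_g(s;\bS).
\]
To see this, divide $\partial\Omega$ into countably many sets on which $f$ and $g$ oscillate by at most $s/4$. The product grid cuts any rectangle in $\{|b(x)-b(y)|>3s\}$ into rectangles, each contained in $\{|f(x)-f(y)|>s\}$ or in $\{|g(x)-g(y)|>s\}$. Squares of Hilbert--Schmidt norms add over such a grid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (2), the symbol $b$ is bounded and analytic, and $[V^*,V]=Y^*Y$ on $\cH$. So \eqref{equiv} applies.

In (1), we have $[M_i^*,M_j]=[\bar z_j,\bS]^*[\bar z_i,\bS]$ on $H^2$. All these operators lie in $S^{p/2}$ exactly when all $[z_j,\bS]$ lie in $S^p$, and \eqref{equiv} applies again.

In (3), by Lemma \ref{hankel} it suffices to verify \eqref{D}. The functions $u\in L^2$ with $\int|u(y)|(\|K_y\|+\|gK_y\|)\,d\mu(y)<\infty$ are dense. For such $u$ and any $v$ with $|v|=1$, Minkowski's inequality gives
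\[
\|gP(vu)\|_{L^2}\le\int|u(y)|\,\|gK_y\|_{L^2}\,d\mu(y).\qedhere
\]
\end{proof}

\section{\bf Commutator of Cauchy--Szeg\"o projection: Proof of (3) of Theorem \ref{main}}\label{smooth}

Only necessity remains to be proved. We replace $b$ on small cubes by its first order Taylor polynomial, which is pluriharmonic, and apply Proposition \ref{local} to all the cubes at once. Since $[\bar b,\bS]=-[b,\bS]^*$, we may assume that $b$ is real. We may also assume that it has compact support in $\C^n$.

Choose $p_0>p_\Omega$ with $(p_0+1)/2<p$. Then choose $\alpha>1$ and $\beta$ such that $p$ and $p_0$ lie in $(\alpha,\beta)$, and an integer $J$ with $2J>\beta$. Constants may now depend on these choices and on $\Omega$ and $b$.

By part (2), the coordinates lie in $B_{p_0}$. In particular $1_E\bS1_F$ is Hilbert--Schmidt for disjoint compact sets $E,F$, so $\bS$ has a kernel off the diagonal. The measure $dm=|S(x,y)|^2\,d\sigma(x)\,d\sigma(y)$ satisfies
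\begin{equation}\label{decay}
m\{|x-y|\ge t\}\le Ct^{-p_0},\qquad\int_{|x-y|\ge t}|x-y|^2\,dm\le Ct^{2-p_0}.
\end{equation}

\begin{proposition}\label{taylor}
Let $\cN(t)=\cN(t;[b,\bS])$. For $0<s<1$,
\[
\cM_b(Cs;\bS)\le CA,\qquad\text{where }A=\cN^*(s)+s^{-(p_0+1)/2}.
\]
\end{proposition}

\begin{proof}
Put $\ell=\sqrt s$. Divide $\C^n$ into cubes of side $\ell$, and keep the cubes $Q$ that meet $\partial\Omega$. For $0\le k\le J$, let $Q^k$ be the cube concentric with $Q$ of side $(2(J-k)+3)\ell$. The cubes $Q^0$ have bounded overlap, and $Q^{k+1}$ is at distance $\ell$ from the complement of $Q^k$.

Let $h_Q$ be a complex affine function whose real part is the first order Taylor polynomial of $b$ at the centre of $Q$, and put $\rho_Q=b-\re h_Q$. Then
\begin{equation}\label{remainder}
|\nabla h_Q|\le C,\qquad|\nabla\rho_Q|\le C\ell\quad\text{on }Q^0.
\end{equation}
On the disjoint union of copies of $\partial\Omega$, one for each $Q$, define
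\[
P=\bigoplus_Q\bS,\qquad h=\bigoplus_Qs^{-1}h_Q,\qquad\rho=\bigoplus_Qs^{-1}\rho_Q,\qquad e_k=\bigoplus_Q1_{Q^k}.
\]
The symbol $h$ is bounded and analytic for $P$. Put $Y=[\bar h,P]$ and $W=[\re h,P]$. Then
\begin{equation}\label{YW}
Y=(I-P)\bar hP=2(I-P)W.
\end{equation}
We verify the two hypotheses of Proposition \ref{local} for the symbol $h$.

\emph{The tails.} By \eqref{decay}, \eqref{remainder} and bounded overlap, for $0\le k<J$,
\[
\|e_{k+1}Pe_k^\perp\|_2\le C\ell^{-p_0/2}.
\]
For the same reasons, the operators $e_{k+1}Ye_k^\perp$, $e_k^\perp Ye_{k+1}$ and $e_k^\perp We_{k+1}$ have Hilbert--Schmidt norm at most $Cs^{-1}\ell^{1-p_0/2}$. Since $\ell^{-p_0}\le s^{-1}\ell^{1-p_0}=s^{-(p_0+1)/2}$, condition \eqref{tails} holds with $CA$ in place of $A$.

\emph{The local part.} By \eqref{YW},
\[
e_1Ye_1=2e_1(I-P)(e_0We_0)e_1-2(e_1Pe_0^\perp)(e_0^\perp We_1).
\]
The last term has trace norm at most $CA$, by the estimates above. Next, $e_0We_0=W_1-W_2$, where
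\[
W_1=\bigoplus_Q1_{Q^0}\,s^{-1}[b,\bS]\,1_{Q^0},\qquad W_2=[\rho,e_0Pe_0].
\]
Lemma \ref{sigma}(i) gives $s^{-1}[b,\bS]\in\Sigma_{2J}(CA)$. The map $T\mapsto\bigoplus_Q1_{Q^0}T1_{Q^0}$ is bounded on $S^1$ and on $S^{2J}$, uniformly in $s$. Indeed, it takes the block diagonal part of $\iota T\iota^*$, where $\iota u=(1_{Q^0}u)_Q$ and $\|\iota\|\le C$. Hence $W_1\in\Sigma_{2J}(CA)$.

For $W_2$, by \eqref{remainder} and \eqref{decay},
\[
\cM_\rho(t;e_0Pe_0)\le C\,m\{|x-y|\ge c\ell t\}\le C\ell^{-p_0}t^{-p_0}.
\]
We apply Theorem \ref{general}(1) to the contraction $e_0Pe_0$, with exponents larger than $2$ on either side of $p_0$. It gives $\cN(t;W_2)\le C\ell^{-p_0}t^{-p_0}\le CAw(t)$. So $W_2\in\Sigma_{2J}(CA)$, and therefore $e_1Ye_1\in\Sigma_{2J}(CA)$.

\emph{Conclusion.} Proposition \ref{local} now yields
\[
\sum_Qm\{(x,y)\in Q^J\times Q^J:\ |h_Q(x)-h_Q(y)|>s\}\le CA.
\]
If $x\in Q$ and $|x-y|<\ell$, then $y\in Q^J$ and $|\rho_Q(x)-\rho_Q(y)|\le C_1s$. For such pairs, $|b(x)-b(y)|>(C_1+1)s$ implies $|h_Q(x)-h_Q(y)|>s$. The pairs with $|x-y|\ge\ell$ have $m$-measure at most $CA$ by \eqref{decay}. This proves the proposition.
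\end{proof}

\begin{proof}[Proof of {\rm(3)} of Theorem \ref{main}]
Suppose that $[b,\bS]\in S^{p,q}$. Then $|\cN^*|_{p,q}<\infty$ by \eqref{lorentz}. The function $\cM_b(t;\bS)$ is finite for every $t>0$ by \eqref{decay}, and it vanishes for large $t$. Since $(p_0+1)/2<p$, Proposition \ref{taylor} gives $b\in B_{p,q}$. The converse is part (1).
\end{proof}

We close with two examples which show that some of our restrictions are needed.

\begin{example}
On the unit disc, $[z,\bS]$ has rank one, while $\|z\|_{B_p}^p\approx\iint|x-y|^{p-2}$ over the circle. This integral diverges for $p\le1$. So \eqref{equiv} does not extend to $p\le1$.
\end{example}

\begin{example}\label{shell}
Let $\Omega=\{\frac12<|z|<1\}\subset\C^2$ and $p>2$. By Hartogs' theorem, the normalized monomials $u_\gamma$ form an orthonormal basis of $H^2(\Omega)$. On the inner sphere they satisfy $|u_\gamma|\le C(3/4)^{|\gamma|}$.

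Let $b\in L^2\setminus L^p$ be supported on the inner sphere. Then $\|bu_\gamma\|_{L^2}$ decays geometrically, so $b\bS$ and $[b,\bS]$ lie in every Schatten class. On the other hand, the constant term in the expansion of the kernel shows that $\int_{|y|=1}|S(x,y)|^2\,d\sigma(y)\ge c>0$ for $|x|=\frac12$. Hence
\[
\|b\|_{B_p}^p\ge c\int|b|^p\,d\sigma=\infty.
\]
Thus, on general domains, the converse of Theorem \ref{main}(1) requires a hypothesis on the symbol.
\end{example}

\end{document}
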